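\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\mo}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gr}{\mathrm{Gr}}

\numberwithin{equation}{section}
\begin{document}

\title{On maximal families of K3 surfaces with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n\geq5$ we find the largest dimension of a family of K3 surfaces with
real multiplication by $\ZZ[\zeta_n+\zeta_n^{-1}]$, and we give equations for a family of
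that dimension. We also determine all orders in totally real fields which
occur as endomorphism rings of transcendental lattices of K3 surfaces, in each rank.
\end{abstract}


\maketitle

\section{Introduction}

The Hodge endomorphisms of the transcendental lattice $T_X$ of a complex projective K3 surface $X$
form an order $R_X$ in a number field. If that field is totally real and different from $\QQ$,
then $X$ has real multiplication (RM).
The possible fields are known by work of Bayer-Fluckiger, van Geemen and Sch\"utt
\cite[Thm.\ A]{BGS}: any totally real field of degree $m$ occurs on a family of dimension $l-2$,
provided that $l\geq3$ and $lm\leq21$.
These families come from the surjectivity of the period map, and equations are much harder to obtain.
The first ones, with high Picard number, were found by Elsenhans and Jahnel (see \cite{EJ}).
For the fields
$$
K_n\,:=\,\QQ(\zeta_n+\zeta_n^{-1}),\qquad\mbox{with rings of integers}\quad
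\mo_n\,:=\,\ZZ[\zeta_n+\zeta_n^{-1}],
$$
van Geemen and Sch\"utt \cite[Thm.\ 1.1]{GS} used dihedral covers to write down families of dimension
$7,3,2,2$ for $n=5,7,9,11$ respectively. To our knowledge these are the largest explicit families so far.
Their RM is induced by integral cycles, so it is RM by the ring $\mo_n$.

In this paper we raise these dimensions to $8,4,4,2$, we add the case $n=15$, and we prove that
for the rings $\mo_n$ with $n$ odd nothing more is possible.
We say that a family has RM by an order $R$ if $R_X\cong R$ for its very general member $X$,
whose Picard number is denoted by $\rho$. The dimension of a family is its number of moduli.
An equation stands for the smooth minimal model of the surface it defines.

\subsection{Theorem}\label{thm:main}
Let $n\geq5$ be odd. K3 surfaces with RM by $\mo_n$ exist if and only if $n=5,7,9,11,15$.
The largest dimension of a family of such surfaces is $8,4,4,2,2$ respectively.
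It is attained by the following families, in which $a$ and the $c_i$ are free parameters.
\begin{enumerate}
\item[(5)]
The 8-dimensional family, with $\rho=2$, of double planes
$$
u^2\,=\,5x^6+4f_1x^5+10f_3x^3+20f_5x+f_3^2-4f_1f_5,
$$
where $f_i\in\CC[y,z]$ is homogeneous of degree $i$.
\item[(7)]
The 4-dimensional family, with $\rho=4$,
$$
z^2\,=\,x^7-7wx^5+14w^2x^3-7w^3x+w^4+c_3w^3+c_2w^2+c_1w+c_0.
$$
\item[(9)]
The 4-dimensional family, with $\rho=4$, of quadratic twists by $t(1-t^3)$ of the Jacobians
of the following cubic curves over $\CC(t)$:
$$
x^3+c_2x^2+c_1x+c_0+\frac{3w^2(4w+3a^2)}{t}+\frac{\big(x+3at(2a^2-3w)\big)^2}{1-t^3}\,=\,0.
$$
\item[(11)]
The 2-dimensional family, with $\rho=2$, from \cite{GS}, recalled in \ref{ss:11}.
\item[(15)]
The 2-dimensional family, with $\rho=6$,
$$
x^3+c_1x+c_0+w^3+(15t+10)w^2-\big(15t^3+\tfrac{25}3\big)w+3t^5\,=\,0.
$$
\end{enumerate}

Part (5) supplies the equations of the 8-dimensional family which were left open at the end of \cite[\S 5]{GS}.
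Parts (5) and (7) are obtained in Section \ref{s:Dickson} by letting the parameter of a Dickson
polynomial be one of the coordinates. For (15) and (9) we use a second approach, in Sections
\ref{s:mono} and \ref{s:9}. It rests on the monodromy of special deformations of the singularities $E_8$ and $E_6$.

The upper bounds follow from an integral version of \cite[Thm.\ A]{BGS}, proved in Section \ref{s:orders}.
For an order $R$ put
$$
s(R)\,:=\,\sum_\fm\dim_{\FF_2}R/\fm,
$$
where $\fm$ runs over the maximal ideals containing $2$ for which $(R/2R)_\fm$ has odd length.

\subsection{Theorem}\label{thm:orders}
Let $R$ be an order in a totally real field of degree $m\geq2$.
There is a projective K3 surface $X$ with $R_X\cong R$ and $\mathrm{rank}\,T_X=lm$ if and only if
$$
l\geq3,\qquad lm\leq21,\qquad\mbox{and}\quad lm+s(R)\leq22\quad\mbox{if $l$ is odd}.
$$
In that case there is an $(l-2)$-dimensional family whose very general member has these properties.

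\medskip

The last condition excludes exactly the orders of odd discriminant for $(m,l)=(3,7),(4,5),(6,3)$,
and the orders with $s(R)>1$ for $(m,l)=(7,3)$.
For any field $F$ the order $\ZZ+2\mo_F$ has $s\leq1$, so one recovers \cite[Thm.\ A]{BGS}.
Maximal orders in CM fields were studied in \cite{BF}.

\subsection{Comment}
For $n=5,11$ the dimensions in Theorem \ref{thm:main} are also the largest possible for the field $K_n$.
For $n=7,9,15$ there are families with one more modulus, and for $n=13,21$ there are one-dimensional
families, with RM by a non-maximal order of $K_n$. We have no equations for these,
and we do not construct examples for even $n$.

\section{Endomorphism rings and moduli}\label{s:basics}

\subsection{Endomorphisms}\label{ss:end}
Let $X$ be a projective K3 surface with holomorphic 2-form $\omega$.
The Hodge structure $T_{X,\QQ}$ is simple, and
$$
E_X\,:=\,\End_\Hod(T_{X,\QQ})\;\supset\;R_X\,:=\,\End_\Hod(T_X)
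$$
is a totally real field or a CM field. In the first case its elements are self-adjoint
for the intersection form \cite{Zarhin}.
The action on $\omega$ embeds $E_X$ in $\CC$.
An integral 2-cycle on $X\times X$ induces a Hodge endomorphism of $H^2(X,\ZZ)$, which preserves $T_X$.
So if the cycle multiplies $\omega$ by $\lambda$, then $\lambda\in R_X$.

\subsection{Moduli}\label{ss:moduli}
We use the following facts from \cite[Lemma 3.2]{vG} and \cite[\S 2]{GS}.
Let $X$ be very general in a family and let $l=\dim_{E_X}T_{X,\QQ}$.
If $E_X$ is a CM field, the family has dimension at most $l-1$.
If $E_X$ is totally real, then $l\geq3$ and the dimension is at most $l-2$.

Conversely, let $V$ be a quadratic space of dimension $l\geq3$ over a totally real field $F$ which has
\begin{equation}\label{eq:sign}
\mbox{signature $(2,l-2)$ at one real place and $(0,l)$ at the others.}
\end{equation}
We view $V$ as a quadratic space over $\QQ$ by taking the trace.
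The periods in the indefinite eigenspace of $F$ form an $(l-2)$-dimensional family of Hodge structures
of K3 type on $V$. The very general one is simple and has endomorphism field $F$.

\section{RM by arbitrary orders}\label{s:orders}

\subsection{Notation}
Let $R$ be an order in a totally real field $F$ of degree $m$, and let $\fd$ be the different of $F$.
A subscript $p$ denotes the tensor product with $\ZZ_p$.
The ring $R_2$ is the product of the completions $R_\fm$ at the maximal ideals containing $2$.
Each $R_\fm$ contains the ring $W$ of Witt vectors of $R/\fm$, and its rank $r_\fm$
over $W$ is the length of $(R/2R)_\fm$.
From $m=\sum r_\fm\dim_{\FF_2}R/\fm$ we get
$$
s(R)\leq m,\qquad s(R)\equiv m\bmod 2.
$$
Moreover $s(R)=m$ if and only if $R/2R$ is reduced, that is, if and only if the discriminant of $R$ is odd.
This gives the list of exceptions stated after Theorem \ref{thm:orders}.

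\subsection{Proof of Theorem \ref{thm:orders}: necessity}
Only the last condition needs a proof, so let $l$ be odd.
The lattice $T_X\otimes\ZZ_2$ is the orthogonal sum of $R_\fm$-modules $T_\fm$,
and $T_\fm$ is free of rank $lr_\fm$ over $W$.
As $W$ is unramified and acts by self-adjoint maps, the intersection form on $T_\fm$
is $\Tr_{W/\ZZ_2}\circ B$ for a symmetric $W$-bilinear form $B$ with values in $W$.
Since $T_X$ is even, $\Tr(c^2B(x,x))$ is even for all $c\in W$ and $x\in T_\fm$.
Every element of $R/\fm$ is a square, so $B(x,x)\in2W$.
Thus $B$ is alternating modulo $2$, and it has a non-zero radical modulo $2$ if $r_\fm$ is odd.

It follows that the radical of $T_X/2T_X$ has dimension at least $s(R)$ over $\FF_2$.
Hence the group $T_X^\vee/T_X\cong\Pic(X)^\vee/\Pic(X)$ needs at least $s(R)$ generators,
and $s(R)\leq\rho=22-lm$.
\qed

\medskip

For the converse we first show that this bound at $2$ is attained in rank one.

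\subsection{Lemma}\label{lem:local}
There are $\delta_2\in F_2^\times$ and an $R_2$-lattice $M\subset F_2$ which is even for the form
$\Tr(\delta_2xy)$ and has $M^\vee/M\cong(\ZZ/2\ZZ)^{s(R)}$.
If $s(R)>0$, its discriminant form has an orthogonal summand of order $2$.

\subsection{Proof}
We treat each $\fm$ separately. We construct a $W$-valued form $B$ with $B(x,x)\in2W$;
its trace to $\ZZ_2$ is then even and has the same dual lattice.

The algebra $R_\fm\otimes\QQ$ is a product of local fields.
Write the ring of integers of one of them as $O=W'[\pi]$, where $W'=W[\theta]$
is unramified of degree $g$ over $W$ and $\pi$ is a root of an Eisenstein polynomial of degree $e$ over $W'$.
Let $\tau:O\to W'$ be the coefficient of $\pi^{e-1}$, and let $\tau':W'\to W$ be the coefficient of $\theta^{g-1}$.
The forms $\tau(xy)$ and $\tau'(xy)$ are unimodular.
Moreover $\tau(\pi^j)\in2W'$ for all $j\geq0$ with $j\neq e-1$, and $2\tau(\pi^{-1})$ is a unit.

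If $e$ is even, then $B(x,y)=\tau'\tau(xy)$ is even and unimodular on $O$.
If $e$ is odd, we take
$$
B(x,y)\,=\,\pm\,\tau'\Big(\frac{\tau(\pi xy)}{2\tau(\pi^{-1})}\Big).
$$
This form is even on $O$, the dual lattice is $\pi^{-1}O$, and
$B(x/\pi,y/\pi)=\pm\frac12\tau'(xy)$ for $x,y\in W'$.
We enlarge $O$ by the $W$-span of the $\theta^i/\pi$ with $0\leq i<\lfloor g/2\rfloor$, which is totally isotropic.
The result is even, and it is unimodular if $g$ is even.
If $g$ is odd, its discriminant module is $W/2W$, generated by $\xi=\theta^{(g-1)/2}/\pi$ with $B(\xi,\xi)=\pm\frac12$.

Now arrange the factors with $eg$ odd in pairs, choose opposite signs in each pair,
and adjoin the sum of the two generators $\xi$.
Since $r_\fm=\sum eg$, one factor is left over precisely if $r_\fm$ is odd.
So we obtain an even $W$-lattice which is unimodular if $r_\fm$ is even,
and which has discriminant form $x\mapsto\pm\frac12\Tr(x^2)$ on $W/2W$ if $r_\fm$ is odd.
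This form takes a non-integral value, so it splits off a summand of order $2$.
The lattice is stable under $R_\fm=W+\fm R_\fm$, because $\fm$ annihilates each $\pi^{-1}O/O$.
Finally, our form is a linear function of $xy$, and so it equals $\Tr(\delta_2xy)$ for some $\delta_2$.
\qed

\subsection{Proof of Theorem \ref{thm:orders}: sufficiency}
For odd $l$ take $\delta_2$ and $M$ from Lemma \ref{lem:local}, and for even $l$ put $\delta_2=1$.
There are $\delta\in F^\times$ and a prime $\fq$ of degree one,
lying over an odd prime $q$ which does not divide the discriminant of $R$, such that:
\begin{itemize}
\item $\delta/\delta_2$ is a square in $F_2$, and $\delta$ has sign $(-1)^{\lceil l/2\rceil}$ at every real place;
\item away from $2$, the ideal $(\delta)$ equals $\fq\fd^{-1}$ if $l$ is odd, and $\fq$ if $l$ is even.
\end{itemize}
Indeed, the first condition can be met by weak approximation. It is preserved under multiplication by
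totally positive elements congruent to $1$ modulo $8$, and every class of the corresponding ray class group
contains infinitely many primes of degree one.

Let $h=\lfloor(l-1)/2\rfloor\geq1$ and let $H$ be the hyperbolic plane.
At each finite place $\fp\neq\fq$ we prescribe the quadratic space
$$
H^h\perp\langle\delta\rangle\quad(l\mbox{ odd}),\qquad\quad
H^h\perp\langle c,-c\delta\rangle\quad(l\mbox{ even}),
$$
where $c$ generates $\fd^{-1}$ at $\fp$. At the real places we prescribe \eqref{eq:sign}.
All these spaces have determinant $(-1)^{\lfloor l/2\rfloor}\delta$.
At $\fq$ there are two spaces with this determinant. They have opposite Hasse invariants,
and both have the form $\langle u_1,\ldots,u_{l-1},qu_l\rangle$ with units $u_i$.
We choose the one for which the product formula holds.
By \cite[72:1]{OM} there is a quadratic space $V$ over $F$ with these localizations.

We define an $R$-lattice $T\subset V$, with the trace form, by its completions.
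Let $R_p^\vee$ be the trace dual of $R_p$. Then $U_p=R_p\oplus R_p^\vee$ is an even unimodular
lattice in the hyperbolic plane over $F_p$.
For $p\nmid2q$, let $T_p$ be the sum of $U_p^h$ and the standard $\mo_{F,p}$-lattice in the remaining summand.
It is unimodular. (For almost all $p$ we may take instead the completion of a fixed $\mo_F$-lattice in $V$,
so these data do define a global lattice.)
At $q$ we do the same, using the above diagonal basis at $\fq$.
Finally, $T_2=U_2^h\perp M$ for odd $l$, and $T_2=U_2^{h+1}$ for even $l$.

The lattice $T$ is even of signature $(2,lm-2)$. Since $h\geq1$ and $R_q$ is maximal,
we have $\{x\in F:\,xT\subset T\}=R$. Moreover
$$
T^\vee/T\,\cong\,\ZZ/q\ZZ\,\oplus\,(\ZZ/2\ZZ)^s,
$$
where $s=s(R)$ for odd $l$ and $s=0$ for even $l$. By assumption $s\leq\rho:=22-lm$.

By \cite[Thm.\ 1.12.2]{Nikulin}, an even lattice of signature $(2,20-\rho)$ embeds primitively in the K3 lattice
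if its discriminant form has the following two properties. For odd $p$, the $p$-part needs fewer than $\rho$ generators.
The $2$-part either needs fewer than $\rho$ generators, or it needs $\rho$ and has an orthogonal summand of order $2$.
This applies to $T$ if $\rho\geq2$.

If $\rho=1$, then $l$ and $m$ are odd, so $s=1$.
There are four non-degenerate quadratic forms on $\ZZ/2\ZZ\oplus\ZZ/q\ZZ$.
Their Gauss sums are, up to a common factor, the four distinct numbers $\pm1\pm i$.
As the signature of $T$ is $-17\equiv-1\bmod8$, Milgram's formula shows that $T$ has the discriminant form of $\langle-2q\rangle$.
Gluing $T$ to $\langle2q\rangle$ gives the primitive embedding also in this case.

Now \ref{ss:moduli} and the surjectivity of the period map give an $(l-2)$-dimensional family
of projective K3 surfaces whose very general member has $T_X=T$ and $E_X=F$. Then $R_X=R$.
\qed

\subsection{The bounds in Theorem \ref{thm:main}}\label{ss:bounds}
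For odd $n$ the ring $\mo_n$ has odd discriminant, so $s(\mo_n)=m=\phi(n)/2$.
The condition $m\leq7$ leaves $n=5,7,9,11,13,15,21$.
For $n=13,21$ we have $m=6$ and hence $l=3$, which Theorem \ref{thm:orders} excludes.
In the other cases the theorem gives the following largest value $l_n$ of $l$:
$$
\begin{array}{c|ccccc}
n&5&7&9&11&15\\ \hline
m&2&3&3&5&4\\
l_n&10&6&6&4&4
\end{array}
$$
This proves the first two assertions of Theorem \ref{thm:main}.
For the explicit families we shall use the next lemma.

\subsection{Lemma}\label{lem:rec}
Let $n\in\{5,7,9,11,15\}$ and let $X$ be very general in a family of dimension at least $l_n-2$.
If $K_n\subset E_X$, then $E_X=K_n$.
If $\mo_n\subset R_X$, then $R_X=\mo_n$, the dimension is $l_n-2$ and $\rho=22-ml_n$.

\subsection{Proof}
If $E_X\neq K_n$, then $[E_X:\QQ]\geq2m$, and by \ref{ss:moduli} the dimension is at most $21/(2m)-1<l_n-2$.
This proves the first claim. For the second, $\mo_n$ is the maximal order of $K_n$,
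and we have $l\geq l_n$ by \ref{ss:moduli} and $l\leq l_n$ by \ref{ss:bounds}.
\qed

\section{Dickson polynomials with a variable parameter}\label{s:Dickson}

\subsection{Dickson polynomials}
The polynomial $p_{n,a}(x)=x^n-nax^{n-2}+\ldots$ is defined by
$p_{n,vv'}(v+v')=v^n+v'^n$. It is homogeneous of degree $n$ if $x$ has weight $1$ and $a$ has weight $2$.
For example,
$$
p_{5,a}=x^5-5ax^3+5a^2x,\qquad p_{7,a}=x^7-7ax^5+14a^2x^3-7a^3x.
$$
The following proposition is the dihedral construction of \cite[\S 4]{GS} in birational form.
For curves, such constructions appear in \cite{Mestre} and \cite{EMMW}.

\subsection{Proposition}\label{prop:Dickson}
Let $Y$ be a surface, let $a,b\in\CC(Y)$ and let $n\geq3$.
Suppose that $X$ is a K3 surface with function field $\CC(Y)[x]/(p_{n,a}(x)-b)$,
and that $\omega=\Omega/p_{n,a}'(x)$ for a rational 2-form $\Omega$ on $Y$.
Then $\mo_n\subset R_X$.

\subsection{Proof}
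Let $Z$ be a smooth projective model of the (possibly disconnected) double cover of $X$ given by
$v+v'=x$, $vv'=a$. We choose it so that the two maps $\varphi,\psi:Z\to X$ over $Y$ defined by
$x=v+v'$ and by $x=\zeta_nv+\zeta_n^{-1}v'$ are morphisms.
From $p'_{n,a}(v+v')=n(v^n-v'^n)/(v-v')$ we get
$$
\varphi^*\omega\,=\,\frac{v-v'}{n(v^n-v'^n)}\,\Omega,\qquad
\psi^*\omega\,=\,\frac{\zeta_nv-\zeta_n^{-1}v'}{n(v^n-v'^n)}\,\Omega.
$$
The sum of $\psi^*\omega$ and its image under $v\leftrightarrow v'$ is $(\zeta_n+\zeta_n^{-1})\varphi^*\omega$.
Hence $\varphi_*\psi^*\omega=(\zeta_n+\zeta_n^{-1})\omega$, and \ref{ss:end} applies.
\qed

\subsection{Proof of Theorem \ref{thm:main} (5) and (7)}
We give $(x,y,w,z)$ the weights $(1,1,2,1)$ if $n=5$ and $(1,1,2,3)$ if $n=7$.
In the corresponding weighted projective space we consider the surfaces
\begin{equation}\label{eq:weighted}
p_{n,a}(x)\,=\,b,\qquad a,b\in\CC[y,w,z],\quad\deg a=2,\quad\deg b=n.
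\end{equation}
Let $X_0$ be the member with $a=0$ and with $b$ equal to
$$
b_0=y^5+yw^2+wz^3\quad(n=5),\qquad b_0=y^7+yz^2+zw^2\quad(n=7).
$$
It is quasi-smooth, hence so is the general member.
Quasi-smooth surfaces of these types are K3 surfaces with rational double points \cite[13.3]{IF}.
In the chart $y=1$ the 2-form is $dw\wedge dz/p_{n,a}'(x)$.
So $\mo_n\subset R_X$ by Proposition \ref{prop:Dickson}.

We compute the differential of the period map at $X_0$.
The residue map identifies the degree $n$ part of the Jacobian ring with $H^{1,1}_{\rm prim}(X_0)$ \cite{Steenbrink},
and the derivative of the period point along a variation of the equation is, up to a constant, the class of that variation.
The Jacobian ring of $X_0$ is $\CC[x]/(x^{n-1})\otimes\mathcal J$, where $\mathcal J$ is the Jacobian ring of $b_0$.
The variations in \eqref{eq:weighted} are $-n\dot a\,x^{n-2}-\dot b$.
Thus the differential has rank $\dim\mathcal J_2+\dim\mathcal J_n$.
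The Hilbert series of $\mathcal J$ is the product of $(1-t^{n-k})/(1-t^k)$ over the weights $k$ of $y,w,z$, which is
$$
\begin{array}{ll}
1+2t+4t^2+5t^3+5t^4+4t^5+2t^6+t^7&(n=5),\\
1+t+2t^2+3t^3+3t^4+3t^5+3t^6+2t^7+t^8+t^9\quad&(n=7).
\end{array}
$$
So the rank is $4+4=8$, respectively $2+2=4$, and Lemma \ref{lem:rec} applies.

It remains to normalize the equations. A general $a$ involves $w$, so after a change of coordinates $a=w$.
For $n=5$ write $b=f_1w^2+f_3w+f_5$. Then \eqref{eq:weighted} becomes
$$
(5x-f_1)w^2-(5x^3+f_3)w+x^5-f_5\,=\,0,
$$
and the discriminant with respect to $w$ is the sextic in (5).
For $n=7$ put $y=1$ and complete the square in $z$. This gives $z^2=p_{7,w}(x)+f(w)$ with $f$ of degree $4$,
and a scaling of $x,w,z$ makes $f$ monic.
\qed

\subsection{Remark}
For $n=5$, the members of \eqref{eq:weighted} for which $a$ does not involve $w$ are the double planes branched along
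$4f_1p_{5,a}(x)+f_3^2-4f_1f_5=0$. They form the 7-dimensional family of \cite{GS}.

\subsection{Proof of Theorem \ref{thm:main} (11)}\label{ss:11}
By \cite[Thm.\ 1.1 (11)]{GS}, the K3 surfaces $z^2=w^3+c_1w+c_0+p_{11,1}(x)$ have two moduli.
Their 2-form is $dw\wedge dz/p'_{11,1}(x)$, so Proposition \ref{prop:Dickson} and Lemma \ref{lem:rec} apply.
\qed

\section{An approach using monodromy}\label{s:mono}

In the remaining two cases the RM is detected on a local system over a thrice punctured line.
The unipotent case of the next lemma is familiar from Teichm\"uller curves, cf.\ \cite{McMullen},
and Proposition \ref{prop:E8} was suggested by the Teichm\"uller curve of type $E_8$, see \cite{Leininger}.

\subsection{Lemma}\label{lem:two}
Let $\gamma_1,\gamma_2$ be linear maps with $\gamma_1^2=\gamma_2^2=1$, or with $(\gamma_1-1)^2=(\gamma_2-1)^2=0$.
Put $\gamma=\gamma_1\gamma_2$. Then $\gamma+\gamma^{-1}$ commutes with $\gamma_1$ and $\gamma_2$.

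\subsection{Proof}
Let $N_i=\gamma_i$ in the first case and $N_i=\gamma_i-1$ in the second.
Up to an additive constant, $\gamma+\gamma^{-1}$ is $N_1N_2+N_2N_1$. This commutes with $N_i$ since $N_i^2$ is a scalar.
\qed

\subsection{Proposition}\label{prop:E8}
Let
$$
f(w,t)\,=\,3p_{5,w}(t)+w^3+10w^2-\tfrac{25}3w.
$$
The Jacobian of the genus four curve $f(w,t)=u$ over $\CC(u)$ has an endomorphism $\theta$
with the same minimal polynomial as $\zeta_{15}+\zeta_{15}^{-1}$.

\subsection{Proof}
If $w,t$ have weights $5,3$, then the leading part of $f$ is $w^3+3t^5$.
Hence $f$ has $8$ critical points, counted with multiplicity.
Away from the critical values, the curves $f=u$, each completed by one point, form a smooth projective family.

For $w=e^2$ and $t=e\xi$ we have
$$
f\,=\,3e^5p_{5,1}(\xi)+e^6+10e^4-\tfrac{25}3e^2,\qquad p_{5,1}(\xi)-2=(\xi-2)(\xi^2+\xi-1)^2.
$$
Thus we get critical points by solving
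$$
\xi^2+\xi-1=0,\qquad 9e^4+45e^3+60e^2-25=0.
$$
The quartic has alternating signs at $-3,-2,-\frac32,0,1$, so its roots are distinct.
This gives $8$ distinct points. So there are no other critical points, and all are non-degenerate.
Reducing modulo the quartic, one finds that the critical values are $\frac5{27}(N-25)$,
where $N=9e^3+30e^2+15e$ satisfies $N^2-25N+125=0$.
So there are only two critical values. The vanishing cycles over each of them are disjoint,
hence the two local monodromies on $H^1$ satisfy $(\gamma_i-1)^2=0$.

To find the monodromy $\gamma$ at infinity, put $u=r^{-15}$ and replace $(w,t)$ by $(r^{-5}w,r^{-3}t)$.
The family then extends smoothly to $r=0$, with fibre $w^3+3t^5=1$,
and $\gamma^{\pm1}$ is induced by the automorphism $(w,t)\mapsto(\zeta_3w,\zeta_5t)$ of this fibre.
Its eigenvalues are primitive $15$-th roots of unity, since the quotients by the subgroups of order $3$ and $5$ are rational.

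By Lemma \ref{lem:two}, $\theta=\gamma+\gamma^{-1}$ is an endomorphism of the integral local system $H^1$.
It preserves the Hodge structure at $r=0$, and hence everywhere by the theorem of the fixed part \cite[4.1.3]{Deligne}.
So it is an endomorphism of the Jacobian scheme \cite[4.4.3]{Deligne}.
\qed

\subsection{Jacobians of plane cubics}\label{ss:cubics}
The Jacobian of a smooth plane cubic over $\CC(t)$ is $\eta^2=\xi^3-27I\xi-27J$,
where $I,J$ are suitably normalized $\mathrm{SL}_3$-invariants of degree $4,6$ of the cubic form \cite{An}.
After translations in $x$ and $w$, the cubics we need take the form
$x^3+\mu w^3+\lambda xw+px+qw+r$, and then
\begin{equation}\label{eq:IJ}
\begin{array}{rcl}
I&=&\lambda^4-216\mu\lambda r+144\mu pq,\\
J&=&-2\lambda^6-1080\mu\lambda^3r+1296\mu\lambda^2pq+11664\mu^2r^2+1728(\mu^2p^3+\mu q^3).
\end{array}
\end{equation}
A K3 surface has at most countably many elliptic fibrations.
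So the moduli of a family of elliptic K3 surfaces may be counted on the Weierstrass equations.

\subsection{Proof of Theorem \ref{thm:main} (15)}
The surface $X$ is $x^3+c_1x+c_0+f(w,t)=0$.
This is a plane cubic over $\CC(t)$ with a rational point at infinity.
A translation in $w$ changes $f$ to $w^3+\alpha w+\beta$, where
$$
\alpha\,=\,-\tfrac53(9t^3+45t^2+60t+25),\qquad\deg\beta=5.
$$
By \eqref{eq:IJ},
$$
I\,=\,144c_1\alpha,\qquad J\,=\,11664(\beta+c_0)^2+1728(\alpha^3+c_1^3).
$$
For $c_1\neq0$ these have degrees $3$ and $10$. So the Weierstrass model is minimal and $X$ is a K3 surface.
An isomorphism between two of these fibrations preserves the divisor of $I$, viewed as a form of degree $8$.
It therefore fixes $t=\infty$ and permutes the roots of $\alpha$.
As $\alpha$ is not a cube, this leaves finitely many maps of the base.
The leading coefficient of $J$ does not depend on the $c_i$, which leaves finitely many scalings.
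Hence the family has two moduli.

On the other hand, as a curve over $\CC(x)$, the surface $X$ is the base change of $f=u$ by $u=-(x^3+c_1x+c_0)$.
This curve has a rational point, so $\theta$ is induced by a divisor on its square.
The closure of that divisor is an integral 2-cycle on $X\times X$.
Write $\omega=\nu\wedge dx$ with a regular 1-form $\nu$ on the curve.
The cycle maps $\omega$ to $\theta^*\nu\wedge dx$, so it multiplies $\omega$ by a conjugate of $\zeta_{15}+\zeta_{15}^{-1}$.
Thus $\mo_{15}\subset R_X$, and we conclude by Lemma \ref{lem:rec}.
\qed

\section{The case $n=9$}\label{s:9}

\subsection{The family}
We put
$$
g=x^3+c_2x^2+c_1x+c_0,\qquad L=x+3at(2a^2-3w),\qquad d=t(1-t^3),
$$
$$
G\,=\,g+\frac{3w^2(4w+3a^2)}t+\frac{L^2}{1-t^3}.
$$
In the notation of \ref{ss:cubics}, the surfaces in Theorem \ref{thm:main} (9) are
\begin{equation}\label{eq:9}
X:\quad\eta^2=\xi^3-27A\xi-27B,\qquad A=d^2I(G),\quad B=d^3J(G).
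\end{equation}
We first count their moduli. Then we locate $T_X$ in the cohomology of a fourfold,
on which the field $K_9$ becomes visible.

\subsection{Proposition}\label{prop:9moduli}
The general member of \eqref{eq:9} is a K3 surface, and the family has dimension $4$.
The general members with $a=0$ form a 2-dimensional family of K3 surfaces
with an automorphism which multiplies $\omega$ by $\zeta_9$.

\subsection{Proof}
Every monomial of $I$, respectively $J$, has weight $4$, respectively $6$, in each of the three variables of the cubic form.
So it contains at most $2$, respectively $3$, coefficients of terms divisible by $w^2$.
Hence $A$ and $B$ are regular at $t=0$. The same argument in the coordinates $L,w$ shows that they are regular at $t^3=1$.
After replacing $w$ by $t^{1/3}w$, the coefficients of $G$ are bounded for $t\to\infty$.
Thus $I(G)=O(t^{-4/3})$ and $J(G)=O(t^{-2})$. So $A$ and $B$ are polynomials in $t$ of degree at most $6$ and $10$.

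Let $\kappa=c_2+1/(1-t^3)$. Modulo $a^2$ we have
$$
G\,\equiv\,x^3+\kappa x^2+c_1x+c_0+\frac{12}t\,w^3-\frac{18at}{1-t^3}\,xw.
$$
Let $D(\kappa)$ be the discriminant of $x^3+\kappa x^2+c_1x+c_0$.
Translating $x$ by $\kappa/3$ and using \eqref{eq:IJ}, we find, modulo $a^2$,
\begin{equation}\label{eq:first}
A\,\equiv\,-5184\,a\,t^2(1-t^3)(c_1\kappa-9c_0),\qquad
B\,\equiv\,-62208\,t(1-t^3)^3D(\kappa).
\end{equation}
For $a=0$ and general $c_i$ we get $A=0$, and $B$ has ten simple roots.
This is a K3 surface, hence so is the general member.
For $a=0$ the automorphism is $(\xi,\eta,t)\mapsto(\zeta_9^4\xi,\zeta_9^6\eta,\zeta_9^3t)$.

The expressions \eqref{eq:first} single out six points on the $t^3$-line:
the points $\infty$ and $0$, the zero of $c_1\kappa-9c_0$, and the three zeroes of $D$.
In the coordinate $k=c_1\kappa/c_0$ they are $c_1c_2/c_0$, $c_1(c_2+1)/c_0$, $9$, and the roots of
$$
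4k^3-\varepsilon(k^2+18k-27)+4\varepsilon^2,\qquad\varepsilon=c_1^3/c_0^2.
$$
The cross ratio of the last four points is not constant: it tends to an equianharmonic value for $\varepsilon\to0$,
and to a harmonic value for $\varepsilon\to\infty$, where the roots behave like $\varepsilon/4$ and $\pm2\sqrt\varepsilon$.
The first two points and $\varepsilon$ are independent functions of the $c_i$.
So the six points are in general position. In particular, the members with $a=0$ have two moduli.

Now translate $t$ so that $B$ has no term $t^9$, and let $A_i,B_i$ be the coefficients of $t^i$.
The translation vanishes for $a=0$, so it changes neither $B$ modulo $a$ nor $A$ modulo $a^2$.
The functions
$$
\frac{B_1B_7}{B_4^2},\qquad\frac{B_4B_{10}}{B_7^2},\qquad\frac{A_2B_{10}}{A_5B_7},\qquad\frac{A_5^9}{B_7^5B_{10}}
$$
are invariants of the fibration together with its singular fibre at $t=\infty$.
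The first three restrict to algebraically independent functions on $a=0$, because the six points are general.
The fourth vanishes on $a=0$, but not identically.
Hence all four are algebraically independent, and the family has four moduli.
\qed

\subsection{Deformations of $E_6$}\label{ss:E6}
Give $t,w,z$ the weights $3,4,6$. We consider affine surfaces whose equation is a linear combination of $t^4,w^3,z^2$,
with non-zero coefficients, plus terms of lower weight.
We use the following standard consequences of simultaneous resolution (see \cite{Slodowy}).
The rational cohomology with compact support of such a surface consists of $H^4_c=\QQ(-2)$ and of $H^2_c$,
which is of type $(1,1)$. The smooth members form a locally trivial family with finite monodromy on $H^2_c$.

\subsection{Lemma}\label{lem:E6}
For $u\in\CC\setminus\{0,\frac1{64}\}$ the surface
$$
S_u:\quad u^2t^4+6ut^2(2-3w)+3w^2(4w+3)+z^2\,=\,t
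$$
is smooth, and the field $K_9$ acts on the local system formed by the $H^2_c(S_u,\QQ)$.

\subsection{Proof}
Put $u=s^{-2}$ and replace $t$ by $st$. The equation becomes
$$
P\,=\,st,\qquad P\,:=\,t^4+6t^2(2-3w)+3w^2(4w+3)+z^2.
$$
The singular points with $t\neq0$ are the critical points of $P/t$. The critical scheme is given by
$$
z=0,\qquad t^2=w(2w+1),\qquad w^3-3w^2+1=0.
$$
It is reduced, so the critical points are non-degenerate. At these points $P/t=8t(w-1)(w-3)$.
Since $(2w+1)(w-1)^2=w^3$ and $w^2(w-3)=-1$ there, the critical values are $s=\pm8$.
Thus the monodromy around $u=\frac1{64}$ is a product of reflections in orthogonal vanishing cycles,
and its square is the identity.

The only singular point with $t=0$ is the origin for $s=0$, which is a node.
For small $s$ the nearby critical value of $P-st$ is $-s^2/48+\ldots$.
So the monodromy around $s=0$ is the square of a reflection, and it is trivial.
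Hence the square of the monodromy around $u=\infty$ is the identity as well.

Let $\gamma$ be the monodromy around $u=0$. By Lemma \ref{lem:two},
$\gamma+\gamma^{-1}$ is an endomorphism of the local system, and hence so is $\gamma^2+\gamma^{-2}$.
Put $s=r^{-9}$ and replace $(t,w,z)$ by $(r^{-3}t,r^{-4}w,r^{-6}z)$.
The family extends smoothly to $r=0$, with fibre $t^4+12w^3+z^2=t$.
There $\gamma^{\pm2}$ is induced by $\sigma(t,w,z)=(\zeta_9^3t,\zeta_9^4w,\zeta_9^6z)$.
The quotient by $\sigma^3$ is $\Aff^2$, so the eigenvalues of $\sigma$ on $H^2_c$ are primitive ninth roots of unity.
Therefore $\gamma^2+\gamma^{-2}$ generates a field isomorphic to $K_9$.
\qed

\subsection{Proposition}\label{prop:9RM}
For a general member $X$ of \eqref{eq:9} one has $K_9\subset E_X$.

\subsection{Proof}
Let $T=T_{X,\QQ}$. For a variety $Z$, let $\epsilon(Z)$ be the alternating sum over $i$
of the multiplicities of the simple Hodge structure $T(-1)$ in $\Gr^W_4H^i_c(Z,\QQ)$.
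This number is additive for stratifications.
It can be computed from a Leray spectral sequence, since that is a spectral sequence of mixed Hodge structures \cite{Saito}.
As $T(-1)$ has a non-zero part of type $(3,1)$, Tate twists of the cohomology of curves and points do not contribute to it.

We compute $\epsilon$ in two ways for the fourfold $V\subset\Aff^5_{x,y,t,w,z}$ defined by
\begin{equation}\label{eq:V}
y^2t^4+6ayt^2(2a^2-3w)+3w^2(4w+3a^2)+z^2\,=\,bt,\qquad b:=y^2-2xy-g(x).
\end{equation}

\smallskip
\emph{First we project to the $(t,x,w)$-space.}
The equation of $V$ can be written as
$$
z^2-dy^2+2tLy+tg+3w^2(4w+3a^2)\,=\,0.
$$
The part with $t=0$ is the product of a curve and $\Aff^2$.
Each of the three parts with $t^3=1$ is the union of $(\Aff^1\setminus0)\times\Aff^2$, where $L\neq0$,
and of the product of a curve and $\Aff^1$, where $L=0$. These parts do not contribute.
Over $U=\{d\neq0\}\subset\Aff^3$ we have the affine conic bundle
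$$
z^2-d\,(y-tL/d)^2+tG\,=\,0.
$$
Let $\chi$ be the rank one local system of $\sqrt d$, and let $S\subset U$ be the surface $G=0$.
All fibres have $H^1_c=\chi$. They have $H^2_c=\QQ(-1)$ over $U\setminus S$, and $H^2_c=\QQ(-1)\oplus\chi(-1)$ over $S$.
Since $U$ is the product of a curve and $\Aff^2$, the groups $H^*_c(U,\QQ)$ and $H^*_c(U,\chi)$ do not contribute.
So $\epsilon(V)$ is the alternating multiplicity of $T$ in $H^*_c(S,\chi)$.

Over a dense open subset $C$ of the $t$-line, $S$ is a family of smooth plane cubics with three points removed.
The first cohomology of the complete cubics, tensored with $\chi$,
is the variation $\mathbb H$ formed by the first cohomology of the fibres of $X$.
Up to terms coming from curves and points, both $H^*_c(S,\chi)$ and $H^*(X,\QQ)$ therefore reduce to $H^{*-1}_c(C,\mathbb H)$.
As $T$ occurs once in $H^*(X,\QQ)$, we obtain
$$
\epsilon(V)\,=\,1.
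$$

\smallskip
\emph{Next we project to the $(x,y)$-plane.}
The part with $y=0$ is the union of $\{g\neq0\}\times\Aff^2$ and of products of a curve and $\Aff^1$.
For $y\neq0$ the fibres are surfaces as in \ref{ss:E6}.
Their cohomology is of type $(1,1)$ and $(2,2)$, so the parts of $V$ over the curves $b=0$ and $b^2=64a^9y$
only produce Hodge types $(p,q)$ with $|p-q|\leq1$. None of these parts contributes.

Let $Y$ be the open set $yb(b^2-64a^9y)\neq0$.
Replacing $(t,w,z)$ by $(a^6t/b,\,a^2w,\,a^3z)$ in \eqref{eq:V} identifies the fibre over a point of $Y$ with $S_u$, where $u=a^9y/b^2$.
The $H^4_c$ of the fibres gives $H^*_c(Y,\QQ)(-2)$, which only has Hodge types with $p,q\geq2$.
The $H^2_c$ of the fibres is a variation $\WW$ of type $(1,1)$, and $K_9$ acts on it by Lemma \ref{lem:E6}. Hence
$$
1\,=\,\epsilon(V)\,=\,\sum_i(-1)^i\dim_{E_X}\Hom_\Hod\big(T(-1),\,\Gr^W_4H^i_c(Y,\WW)\big),
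$$
and each space on the right is a module over $E_X\otimes_\QQ K_9$.
If $K_9\not\subset E_X$, this algebra is a field of degree $3$ over $E_X$.
Then every term of the sum is divisible by $3$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{thm:main} (9)}
Let $X$ be very general in \eqref{eq:9}.
Propositions \ref{prop:9moduli} and \ref{prop:9RM} and Lemma \ref{lem:rec} give $E_X=K_9$.
There are four moduli and $\rho\geq2$, so $T_X$ has rank $18$.
It remains to see that $\mo_9$ preserves $T_X$.

Let $X_0$ be very general among the members with $a=0$.
By Proposition \ref{prop:9moduli} we have $\ZZ[\zeta_9]\subset R_{X_0}$, and there are two moduli.
By \ref{ss:moduli} this forces $E_{X_0}=\QQ(\zeta_9)$ and $\mathrm{rank}\,T_{X_0}=18$.
Take $X$ close to $X_0$ and identify their cohomology lattices by a simultaneous resolution.
Hodge classes of the very general member remain Hodge classes on $X_0$. So $T_{X_0}\subset T_X$,
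and equality holds since both lattices are primitive of rank $18$.
For the same reason $E_X\subset E_{X_0}$.
Therefore $R_X=K_9\cap\ZZ[\zeta_9]=\mo_9$.
This completes the proof of Theorem \ref{thm:main}.
\qed

\end{document}
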